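\documentclass[12pt,a4paper]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\MP}{\mathcal P}
\newcommand{\MQ}{\mathcal Q}
\newcommand{\pp}{\mathfrak p}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ini}{in}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Setup}[Theorem]{Setup}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}

\title{Polycube ideals of thickened polyominoes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\MP=\MQ\times[0,m]$ be the polycube obtained by thickening a simple polyomino $\MQ$. We prove that the polycube ideal of $\MP$ is radical, determine its primary decomposition, and show that it has a squarefree initial ideal after a linear change of coordinates. We then classify all Cohen--Macaulay convex polycubes of uniform thickness. The criterion is combinatorial, independent of the field, and equivalent to Serre's condition $(S_2)$. It remains sufficient for every simple $\MQ$. Finally, we exhibit a convex polycube whose algebra is Cohen--Macaulay but not Koszul, and a polycube homeomorphic to a ball whose ideal is not radical.
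\end{abstract}

\maketitle

\section{Introduction}

The ideal of inner $2$-minors of a polyomino was introduced in \cite{Qur12}. Much of its theory rests on one structural fact: for a simple polyomino, that is, one without holes, this ideal is the toric ideal of a bipartite graph \cite{HM14,QSS17}. Its quotient is therefore a normal Cohen--Macaulay domain.

Qureshi and Veer \cite{QV} extended the construction to polycubes, by imposing the join--meet relations of Hibi \cite{Hibi} on every cuboid of a polycube $\MP$. They found that in dimension at least three the resulting ideal $I_\MP$ is prime only for cuboids. This raises two basic questions. What replaces primeness? When is the algebra $K[\MP]=S/I_\MP$ Cohen--Macaulay? In \cite{QV} the second question is answered for the polycubes $\MQ\times[0,m]$ of uniform thickness whose base $\MQ$ is convex and either has a sublattice of $\NN^2$ as its vertex set or is $L$-convex. The proofs use a quadratic Gr\"obner basis. We will see that for other convex bases such a basis need not exist, even when $K[\MP]$ is Cohen--Macaulay.

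In this paper we answer the first question for all simple bases and the second for all convex bases. The maximal edge intervals of $\MQ$, which we call \emph{lines}, form a bipartite graph $G$ under crossing. A face of the edge cone of $G$ is a set of vertices of $\MQ$. It falls into \emph{pieces} when we join any two of its vertices that lie in a common inner interval.

\medskip\noindent
\textbf{Theorem A (Theorems~\ref{thm:radical} and~\ref{thm:initial}).}
Let $\MQ$ be a simple polyomino and $\MP=\MQ\times[0,m]$. Then $I_\MP$ is radical, and its minimal primes correspond to the faces that cannot be enlarged without merging two pieces. If $K$ is infinite, then $I_\MP$ has an explicit squarefree initial ideal after a linear change of coordinates.
\medskip

To state the second result, let $N(a)$ denote the set of lines crossing a line $a$. Two parallel lines $a,c$ form a \emph{pinch} if $|N(a)\cap N(c)|=1$. A \emph{bridge} for this pinch is a line $b$ such that $N(b)$ is contained in $N(a)\cup N(c)$ but in neither $N(a)$ nor $N(c)$. A \emph{cut} is a minimal set $Z$ of lines whose removal leaves two given vertices of $\MQ$ in different pieces. A line of $Z$ is \emph{covered} if it crosses a line $z$ with $N(z)\subseteq Z$.

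\medskip\noindent
\textbf{Theorem B (Theorem~\ref{thm:main}).}
Let $\MQ$ be a convex polyomino, $\MP=\MQ\times[0,m]$, and $K$ a field. The following are equivalent:
\begin{enumerate}
\item $K[\MP]$ is Cohen--Macaulay;
\item $K[\MP]$ satisfies Serre's condition $(S_2)$;
\item $\MP$ is a cuboid, or else $m=1$, every pinch has a bridge, and every cut has at most one uncovered line.
\end{enumerate}
Moreover, (3) implies (1) for every simple polyomino $\MQ$.
\medskip

For a simple base that is not convex, Theorem~A reduces the Cohen--Macaulay property to Reisner's criterion for an explicit complex, but we do not claim that (3) is necessary. Bases with holes are not treated. Uniform thickness cannot be dropped from Theorem~A, by Example~\ref{ex:nonradical}.

Our point of view is that $I_\MP$ behaves like a binomial edge ideal in which the polynomial ring has been replaced by the toric ring $K[\MQ]$. The primes of Theorem~A are modelled on those of \cite{HHHKR,Rauh}, and the degeneration on the generic initial ideals of Conca, De Negri and Gorla \cite{CDG}; see also \cite{AM}. For binomial edge ideals, a description of the Cohen--Macaulay property by cut sets was conjectured in \cite{BMS} and recently proved in \cite{BEI}. Those results do not apply over a toric base. We bound the depth by studying the compactly supported cohomology of subsets of the dual cone. The argument combines the nearest point map of tropical convexity \cite{DS} with decision trees, whose topological use goes back to \cite{KSS,For}.

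\section{Preliminaries}

\subsection{Depth and connectedness}
Let $K$ be a field; all (co)homology has coefficients in $K$. For a face $\rho$ of a simplicial complex $\Sigma$, let $C_\bullet(\rho)$ be the chain complex spanned by the faces containing $\rho$, graded by cardinality. Up to a shift, it is the reduced chain complex of the link of $\rho$. By Hochster's formula \cite[Theorem~5.3.8]{BH}, we have $\depth K[\Sigma]\ge d$ if and only if every $C_\bullet(\rho)$ is exact in degrees less than $d$.

If a standard graded algebra $R$ satisfies $(S_2)$, then $R$ is equidimensional, and the punctured spectrum of $R_\pp$ is connected whenever $\dim R_\pp\ge2$ \cite{Har}.

We use three standard facts on cohomology with compact supports. The groups $H^k_c(\RR^n)$ vanish for $k\ne n$. All groups $H^k_c(X\times[0,\infty))$ vanish. Finally, $H^k_c(X)=0$ if $X$ has a finite filtration by closed subsets such that $H^k_c$ vanishes on the successive differences.

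\subsection{Simple polyominoes}
Let $\MQ$ be a simple polyomino with vertex set $V$. Its maximal horizontal and vertical edge intervals are called \emph{rows} and \emph{columns}, or together \emph{lines}. Let $d$ be the number of lines. Let $G$ be the connected bipartite graph on the lines in which a row and a column are adjacent if they meet. We write $(a,b)$ for the vertex where two lines meet, in either order, and so identify $V$ with the edge set of $G$. Every neighbourhood $N(a)$ in $G$ has at least two elements.

\begin{Theorem}[\cite{QSS17}]\label{thm:QSS}
The graph $G$ has no induced cycle of length greater than four, and $I_\MQ$ is the kernel of the map $x_{(r,c)}\mapsto t_rt_c$.
\end{Theorem}

Comparing quadrics, we see that the $4$-cycles of $G$ are exactly the corner sets of the inner intervals of $\MQ$. Two vertices \emph{see} each other if they lie in a common inner interval, or equivalently on a common $4$-cycle. Every vertex sees itself. For $a\neq c$, the vertices $(\ell,a)$ and $(\ell,c)$ see each other if and only if $|N(a)\cap N(c)|\ge2$.

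The next lemma is a standard property of such graphs; compare \cite{GG}.

\begin{Lemma}\label{lem:dominate}
Let $W$ be a set of lines inducing a connected subgraph of $G$, and let $z\notin W$ have no neighbour in $W$. If every line of $N(z)$ has a neighbour in $W$, then $N(z)\subseteq N(a)$ for some $a\in W$.
\end{Lemma}

\begin{proof}
Choose $a\in W$ with $|N(a)\cap N(z)|$ maximal, and suppose that $i\in N(z)\setminus N(a)$. Take a shortest path in $W$ from $a$ to $N(i)$, and let $b$ be its end. By maximality, some $i'\in N(a)\cap N(z)$ is not adjacent to $b$. Let $a'$ be the last line of the path adjacent to $i'$. Then $z,i',a',\dots,b,i$ is an induced cycle of length at least six, a contradiction.
\end{proof}

\subsection{Faces and pieces}
A \emph{potential} is a real function $f$ on the lines such that $f(r)\le f(c)$ whenever a row $r$ crosses a column $c$. The sets
\[
F(f)=\{(r,c)\in V: f(r)=f(c)\}
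\]
are called \emph{faces}. They correspond to the faces of the cone spanned by the vectors $e_r+e_c$, $(r,c)\in V$. The common value $f(r)=f(c)$ is the \emph{level} of the vertex $(r,c)\in F(f)$.

We regard a face $F$ as a subgraph of $G$ on the set $L(F)$ of lines meeting $F$. If it has $\kappa(F)$ connected components, then its cone has dimension $\rank F=|L(F)|-\kappa(F)$. We call $F$ \emph{spanning} if $|L(F)|=d$. For a set $D$ of lines, $F-D$ is the set of vertices of $F$ lying on no line of $D$. This is again a face: decrease the potential on the rows of $D$ and increase it on the columns of $D$.

A face containing two opposite corners of an inner interval contains all four. The \emph{pieces} of $F$ are the classes of the equivalence relation on $F$ generated by seeing, and $\nu(F)$ is their number. Each piece is a connected subgraph, so $\nu(F)\ge\kappa(F)$. Since $\MQ$ is a polyomino, $\nu(V)=1$. The \emph{boundary} $\partial C$ of a piece $C$ is the set of lines outside $L(C)$ that contain a vertex seeing a vertex of $C$.

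\begin{Lemma}\label{lem:boundary}
Let $C$ be a piece of a face $F$.
\begin{enumerate}
\item If $z\in\partial C$, then there are $u\in C$ and a line $\ell$ through $u$ such that $\ell$ crosses $z$ and $(z,\ell)$ sees $u$.
\item $C$ is a piece of $V-\partial C$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(1) Some $4$-cycle contains the line $z$ and a vertex $u\in C$, and one of the two lines through $u$ crosses $z$.

(2) Let $v\in V-\partial C$ see a vertex of $C$. Both lines through $v$ belong to $L(C)$, so they have the same potential. Hence $v\in F$, and therefore $v\in C$.
\end{proof}

\section{Primary decomposition}

The ideal of a polycube is generated by the binomials $x_ax_b-x_{a'}x_{b'}$, where the vertices $a,b$ lie in a common cuboid of the polycube and $a',b'$ arise from them by exchanging some coordinates \cite[Section~6]{QV}. Until the end of Section~\ref{sec:CM} we work in the following setting.

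\begin{Setup}\label{setup}
Let $\MQ$ be a simple polyomino, $m\ge1$, and $\MP=\MQ\times[0,m]$. Put $S=K[x_{v,j}:v\in V,\ 0\le j\le m]$. Then $I_\MP$ is generated by the binomials
\begin{equation}\label{eq:swap}
x_{u,i}x_{v,j}-x_{u,j}x_{v,i},
\end{equation}
where $u$ sees $v$, together with the binomials
\begin{equation}\label{eq:move}
x_{u,i}x_{v,j}-x_{u',i}x_{v',j},
\end{equation}
where $\{u,v\}$ and $\{u',v'\}$ are the two pairs of opposite corners of an inner interval.
\end{Setup}

We call $v$ the \emph{position} and $j$ the \emph{label} of $x_{v,j}$. For a face $F$, let $\pp_F$ be the ideal generated by $I_\MP$, the variables with position outside $F$, and the binomials \eqref{eq:swap} for all $u,v$ in a common piece of $F$. Write $F\preceq F'$ if $F\subseteq F'$ and distinct pieces of $F$ lie in distinct pieces of $F'$. This is a partial order.

We grade $S$ by $\deg x_{(r,c),j}=e_r+e_c$. If $\mu$ is the degree of a monomial, then $F_\mu$ denotes the smallest face whose cone contains $\mu$.

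\begin{Theorem}\label{thm:radical}
Each $\pp_F$ is prime, and
\begin{equation}\label{eq:dim}
\dim S/\pp_F=|L(F)|-\kappa(F)+m\,\nu(F).
\end{equation}
The ideals $I_\MP$ and $\pp_{F_\mu}$ agree in degree $\mu$. Consequently $I_\MP$ is radical, and its irredundant primary decomposition is $I_\MP=\bigcap\pp_F$, where $F$ runs over the $\preceq$-maximal faces.
\end{Theorem}

\begin{proof}
Let $\phi_F$ send $x_{(r,c),j}$ to $t_rt_cw_{C,j}$ if $(r,c)$ lies in the piece $C$ of $F$, and to zero if $(r,c)\notin F$. Here the $w_{C,j}$ are new variables. Clearly $\pp_F\subseteq\ker\phi_F$.

A \emph{move} changes the positions of two factors of a monomial as in \eqref{eq:move}, keeping their labels. By Theorem~\ref{thm:QSS}, two monomials of the same degree can be given the same positions by moves. If all positions lie in $F$, then moves keep every factor in its piece. Modulo $\pp_F$, labels can be permuted freely within a piece. Hence $\pp_F=\ker\phi_F$ is prime. The same description shows that the toric ring $K[F]$ is the tensor product of the toric rings $K[C]$ of its pieces, and that $S/\pp_F$ is the tensor product of the Segre products of $K[C]$ with $K[w_{C,0},\dots,w_{C,m}]$. This gives \eqref{eq:dim}.

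Now fix a monomial of degree $\mu$ and number its factors. To show that $I_\MP$ and $\pp_{F_\mu}$ agree in degree $\mu$, it suffices to show that labels can be permuted within each piece of $F_\mu$ already modulo $I_\MP$. Say that two factors \emph{meet} if their positions see each other after some sequence of moves. The labels of two such factors can be exchanged: perform the moves, apply \eqref{eq:swap}, and undo the moves. Thus labels can be permuted within each class of the equivalence relation generated by meeting.

Every move involves only one class, so different classes move independently. Hence a position that can be reached by one class cannot see a position that can be reached by another. Moreover, every $v\in F_\mu$ can be reached. Indeed, the polytope of nonnegative real representations of $\mu$ by the vectors $e_r+e_c$ has a point whose $v$-coordinate is positive. It therefore has such a vertex, and this vertex is integral because the incidence matrix of $G$ is totally unimodular. It follows that all factors in one piece of $F_\mu$ belong to one class, as required.

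All the ideals involved are graded, so $I_\MP$ is the intersection of all the $\pp_F$. Applying $\phi_F$ to the generators of $\pp_{F'}$ shows that $\pp_{F'}\subseteq\pp_F$ if and only if $F\preceq F'$.
\end{proof}

In particular, $\pp_V$ is always a minimal prime of $I_\MP$, and $\dim S/\pp_V=d+m-1$.

\section{Gr\"obner degenerations}

Choose $\omega\in\NN^V$ such that $\ini_\omega(I_\MQ)$ is a monomial ideal. By total unimodularity, it is the Stanley--Reisner ideal of a triangulation $\Delta$ of the edge polytope of $G$ \cite[Chapter~8]{Stu}. For $\tau\subseteq V$, let $\langle\tau\rangle$ be the smallest face containing $\tau$.

Assume in this section that $K$ is infinite; extending the field does not affect depth or regularity. If $v$ is a position in a set $\rho$ of variables, let $h_\rho(v)$ be the largest label occurring at $v$.

\begin{Definition}
Let $\Sigma$ consist of the sets $\rho$ of variables whose set $\tau$ of positions belongs to $\Delta$ and satisfies
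\[
\sum_{v\in\tau\cap C}h_\rho(v)\le m\qquad\text{for every piece $C$ of $\langle\tau\rangle$.}
\]
\end{Definition}

Passing to a smaller face can only split pieces, so $\Sigma$ is a simplicial complex.

\begin{Theorem}\label{thm:initial}
There are a linear automorphism $g$ of $S$ and a monomial order such that $\ini(gI_\MP)=I_\Sigma$. In particular, $K[\MP]$ and $K[\Sigma]$ have the same depth and regularity, and $K[\MP]$ is Cohen--Macaulay if and only if $\Sigma$ is Cohen--Macaulay over $K$.
\end{Theorem}

\begin{proof}
Choose distinct $\alpha_v\in K$ for $v\in V$. For each $v$, identify the span of $x_{v,0},\dots,x_{v,m}$ with the space $H$ of polynomials in $s$ of degree at most $m$, by $x_{v,j}\mapsto s^j$. Let $\xi_{v,j}$ be the linear form corresponding to $(s-\alpha_v)^{m-j}$. We use the $\xi_{v,j}$ as new variables, with position $v$ and label $j$. Order their monomials first by the $\omega$-weight of the positions, then by the sum of the labels, and then by any monomial order. We first prove $I_\Sigma\subseteq\ini(I_\MP)$ in these variables.

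Let $\tau\notin\Delta$. Moves turn any product of old variables, one at each position of $\tau$, into a monomial of smaller $\omega$-weight. By linearity, every such product of new variables lies in $\ini(I_\MP)$.

Next let $\tau\in\Delta$, let $C$ be a piece of $\langle\tau\rangle$, and write $\tau\cap C=\{v_1,\dots,v_n\}$. By Theorem~\ref{thm:radical}, a product of linear forms, one at each position of $\tau$, depends modulo $I_\MP$ on the forms at $v_1,\dots,v_n$ only through their product in $\operatorname{Sym}^nH$. For $m=1$ and distinct $u,v\in\tau\cap C$, the element
\[
(\alpha_v-\alpha_u)\xi_{u,1}\xi_{v,1}-\xi_{u,0}\xi_{v,1}+\xi_{u,1}\xi_{v,0}
\]
maps to zero in $\operatorname{Sym}^2H$. Multiplying it by any new variables, one at each of the other positions of $\tau$, we get an element of $I_\MP$. The leading terms of these elements complete a generating set of $I_\Sigma$.

For $m\ge2$, which is not needed in the later sections, take instead a generic basis $\xi_{v,0},\dots,\xi_{v,m}$ of $H$ for each $v$. The argument for $\tau\notin\Delta$ is unchanged. Consider the ideal of $2$-minors of the matrix $(x_{v_i,j})$, graded by the positions. Its generic initial ideal contains all products $\xi_{v_1,j_1}\cdots\xi_{v_n,j_n}$ with $j_1+\dots+j_n>m$ \cite[Section~2]{CS}. Multiplying the corresponding elements by new variables at the other positions of $\tau$ gives elements of $I_\MP$ as before. Thus $I_\Sigma\subseteq\ini(I_\MP)$ for every $m$.

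It remains to compare Hilbert functions. For each $\mu$, there is a unique monomial $\prod x_v^{a_v}$ of degree $\mu$ whose support $\tau$ belongs to $\Delta$, and $\langle\tau\rangle=F_\mu$. Put $n_C=\sum_{v\in C}a_v$. By Theorem~\ref{thm:radical},
\[
\dim_K K[\MP]_\mu=\prod_C\binom{n_C+m}{m},
\]
where $C$ runs over the pieces of $F_\mu$. On the other hand, the multisets of $a\ge1$ nonnegative labels, counted by their largest element, have generating function $(1-q)^{-a}$. The coefficients of $q^0,\dots,q^m$ in $(1-q)^{-n_C}$ add up to $\binom{n_C+m}{m}$. Hence $K[\Sigma]_\mu$ has the same dimension, and the inclusion is an equality. The last assertion follows from the theorem of Conca and Varbaro \cite{CV} that a squarefree initial ideal has the same depth and regularity as the ideal itself.
\end{proof}

When $m=1$, we write the faces of $\Sigma$ as pairs $(A,T)$, where $A$ and $T$ are the sets of positions carrying the labels $0$ and $1$. The condition is that $A\cup T\in\Delta$ and that $T$ has at most one vertex in each piece of $\langle A\cup T\rangle$.

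\section{Cohen--Macaulayness}\label{sec:CM}

\begin{Definition}
A \emph{pinch} is a pair of parallel lines $a,c$ with $|N(a)\cap N(c)|=1$. A \emph{bridge} for it is a line $b$ with $N(b)\subseteq N(a)\cup N(c)$, $N(b)\not\subseteq N(a)$ and $N(b)\not\subseteq N(c)$.

A set $Z$ of lines \emph{separates} $p,q\in V$ if $p$ and $q$ belong to different pieces of $V-Z$. It is a \emph{cut} if it is minimal with this property for some $p,q$. A line $z$ is a \emph{spare} for $Z$ if $N(z)\subseteq Z$. A line of $Z$ is \emph{covered} if it crosses a spare.
\end{Definition}

\begin{Lemma}\label{lem:cut}
Let $Z$ be a cut for $p,q$, and let $C_p,C_q$ be their pieces in $V-Z$. Then $\partial C_p=\partial C_q=Z$, and no spare belongs to $Z$. If $\MQ$ is convex, then $V-Z$ has no other piece.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:boundary}, every piece $C$ of $V-Z$ satisfies $\emptyset\ne\partial C\subseteq Z$, and both $\partial C_p$ and $\partial C_q$ separate $p,q$. By minimality they equal $Z$. Thus every line of $Z$ crosses a line of $L(C_p)$, and so it is not a spare.

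Let $\MQ$ be convex, and suppose that there is a third piece. Then some $z\in Z$, say a row, lies in the boundary of three pieces $C_1,C_2,C_3$. Choose $(r_k,a_k)\in C_k$, with $r_k$ a row, such that $(z,a_k)$ sees $(r_k,a_k)$. We may assume that $r_1$ and $r_2$ are on the same side of $z$, and that $r_1$ is not farther from $z$ than $r_2$. By convexity there is only one row at each height, so $r_1$ crosses $a_2$. The vertex $(r_1,a_2)\in V-Z$ lies between $(z,a_2)$ and $(r_2,a_2)$, and hence sees $(r_2,a_2)$. It also sees $(r_1,a_1)$, because $a_1$ and $a_2$ both cross $z$ and $r_1$. Hence $C_1=C_2$, a contradiction.
\end{proof}

\subsection{Necessary conditions}
For a nonempty set $B$ of columns, define a potential as follows. A row gets the value $0$ if it crosses a column of $B$, and $1$ otherwise. A column gets the largest value of a row crossing it. The resulting face $E_B$ is spanning.

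\begin{Proposition}\label{prop:m}
If $K[\MP]$ is equidimensional and $\MP$ is not a cuboid, then $m=1$.
\end{Proposition}

\begin{proof}
If $G$ were complete bipartite, then the extreme lines would bound an inner interval and $\MQ$ would be a rectangle. So some column $a$ misses a row, and $\kappa(E_{\{a\}})\ge2$. By \eqref{eq:dim}, $\dim K[\MP]\ge d+2(m-1)$. Since $\dim S/\pp_V=d+m-1$, we get $m=1$.
\end{proof}

From now until Section~\ref{sec:main}, assume that $m=1$. Put
\[
\delta(F)=\dim S/\pp_F=|L(F)|+\nu(F)-\kappa(F).
\]
Note that $\delta(V)=d$. If $\dim K[\MP]=d$, then the pieces of any spanning face are its connected components.

\begin{Proposition}\label{prop:dim}
We have $\dim K[\MP]=d$ if and only if every pinch has a bridge.
\end{Proposition}

\begin{proof}
By symmetry, we consider pinches of columns. Suppose that $\dim K[\MP]=d$, and let $N(a)\cap N(c)=\{\ell\}$. The vertices $(\ell,a)$ and $(\ell,c)$ lie in one component of $E_{\{a,c\}}$, hence in one piece. The columns $b$ of this piece satisfy $N(b)\subseteq N(a)\cup N(c)$. If none is a bridge, then each has $N(b)$ contained in exactly one of $N(a)$ and $N(c)$. Two columns of different kinds have at most one common neighbour, so their vertices do not see each other. This is a contradiction.

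Conversely, suppose that every pinch has a bridge. We prove $\delta(F)\le d$ for $F=F(f)$ by descending induction on $|L(F)|$. This is clear if $\nu(F)=\kappa(F)$. Otherwise two vertices $(\ell,a),(\ell,c)$ lie in different pieces of $F$, where $\ell$ is a row, say. Then $a,c$ is a pinch; let $b$ be a bridge. Choose $i\in N(b)\setminus N(c)$ and $i'\in N(b)\setminus N(a)$. The cycle $\ell,a,i,b,i',c$ has a chord, so $b$ crosses $\ell$, and $(\ell,b)$ sees both $(\ell,a)$ and $(\ell,c)$. Hence $(\ell,b)\notin F$, and
\[
f(r)\le f(\ell)<f(b)\qquad\text{for all } r\in N(b).
\]
Thus $b\notin L(F)$. Lowering $f(b)$ to $f(\ell)$ gives a face $F'\supseteq F$. The row of any new vertex crosses $a$ or $c$ in a vertex of $F$. Therefore $|L(F')|=|L(F)|+1$ and $\kappa(F')=\kappa(F)$.

We claim that only the pieces of $(\ell,a)$ and $(\ell,c)$ are merged. Let a new vertex $(r,b)$ see a vertex $w\in F$ on the column $e$. Then $(r,e)$ lies in the piece of $w$, and $|N(e)\cap N(b)|\ge2$. Since $4$-cycles bound inner intervals, the rows that $b$ shares with any other column are consecutive along $b$. So $N(e)$ contains $r$ and a row $r'$ next to $r$ along $b$. The intervals $N(a)\cap N(b)$ and $N(c)\cap N(b)$ overlap and cover $N(b)$. Hence one of them, say the first, contains both $r$ and $r'$. Then $(r,e)$ sees $(r,a)\in F$, which sees $(\ell,a)$. This proves the claim, and $\delta(F)\le\delta(F')\le d$.
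\end{proof}

\begin{Proposition}\label{prop:necessary}
Suppose that $K[\MP]$ satisfies $(S_2)$. If $Z$ is a cut such that $V-Z$ has exactly two pieces, then $Z$ has at most one uncovered line.
\end{Proposition}

\begin{proof}
The ring $K[\MP]$ is equidimensional of dimension $d$. Let $Z$ be a cut for $p,q$, let $D$ be its set of uncovered lines, and suppose that $|D|\ge2$. Define $f$ to be $-1$ on covered rows and spare columns, $1$ on covered columns and spare rows, and $0$ on all other lines. This is a potential, and $E=F(f)$ is spanning by Lemma~\ref{lem:cut}.

Put $F=E-D$. Its vertices of level $0$ form $V-Z=C_p\cup C_q$, and $L(F)$ consists of all lines outside $D$. At the levels $\pm1$ it agrees with $E$, whose pieces are its components. Hence
\[
\delta(F)=d-|D|+\varepsilon,
\]
where $\varepsilon=1$ if $L(C_p)$ and $L(C_q)$ intersect, and $\varepsilon=0$ otherwise.

Let $F'=F(f')\succeq F$ with $F'\ne F$, and let $s_p,s_q$ be the levels of $C_p,C_q$ for $f'$. By Lemma~\ref{lem:cut}, we have $f'\le\min\{s_p,s_q\}$ on the rows of $Z$ and $f'\ge\max\{s_p,s_q\}$ on its columns. All vertices on spares belong to $F$. So every vertex of $F'\setminus F$ joins a line $z\in Z$ to a line of $Z\cup L(C_p)\cup L(C_q)$. If $s_p=s_q$, this forces $f'(z)=s_p$, and then $F'\supseteq V-(Z\setminus\{z\})$. By the minimality of $Z$, the pieces $C_p$ and $C_q$ would merge in $F'$. Therefore $s_p\ne s_q$.

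If $\varepsilon=1$, then no such $F'$ exists. So $\pp_F$ is a minimal prime with $\delta(F)<d$, a contradiction. Thus $\varepsilon=0$, and $\pp_F$ has height $|D|\ge2$ in $K[\MP]$.

Say that $F'$ has type $p$ if $s_p<s_q$. In that case every vertex of $F'\setminus F$ joins a row of $Z$ to a column of $C_p$, or a column of $Z$ to a row of $C_q$. Type $q$ is defined symmetrically. Faces $F'$ and $F''$ of different types satisfy $F'\cap F''=F$. In particular, the type does not depend on the potential, and $\pp_{F'}+\pp_{F''}=\pp_F$.

Both types occur among the $\preceq$-maximal faces. Indeed, change $f$ to $-1/2$ on $L(C_p)$ and the rows of $D$, and to $1/2$ on $L(C_q)$ and the columns of $D$. This gives a face $F'\succ F$ of type $p$, and every face $\succeq F'$ has type $p$ as well. The same works for $q$. Hence the punctured spectrum of $K[\MP]$ at $\pp_F$ is disconnected, contradicting $(S_2)$.
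\end{proof}

\subsection{A lower bound for the depth}
Fix a nonempty set $\tau\subseteq V$. For a face $F\supseteq\tau$, let $\sigma(F)$ be the partition of $\tau$ induced by the pieces of $F$. Let $Y$ be the cone of potentials $f$ with $\tau\subseteq F(f)$, taken modulo constant functions. Its relatively open faces are the sets $Y_F=\{f:F(f)=F\}$ for $F\supseteq\tau$, and $\dim Y_F=d-1-\rank F$. For a partition $\sigma$ of $\tau$ with $|\sigma|$ blocks, put
\[
Y_\sigma=\bigcup_{\sigma(F)=\sigma}Y_F .
\]
This is a locally closed subset of $Y$.

\begin{Lemma}\label{lem:reduction}
If $H^k_c(Y_\sigma)=0$ for all $\tau$, all $\sigma$ and all $k\ge|\sigma|$, then $\depth K[\MP]\ge d$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{thm:initial}, we must show that $C_\bullet(\rho)$ is exact in degrees less than $d$ for each $\rho=(\tau,T)\in\Sigma$. If $v\in T\setminus\tau$, then the link of $\rho$ is a cone whose apex has position $v$ and label $0$. So assume that $T\subseteq\tau$.

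The faces $(A',T')\supseteq\rho$ with $T'\subseteq\tau$ span a subcomplex $C'$ of $C_\bullet(\rho)$. Filter the quotient by the pairs $(\tau',T')$, where $\tau'=A'\cup T'$. In a graded piece, $A'$ ranges over the nontrivial Boolean interval from $\tau'\setminus(T'\setminus\tau)$ to $\tau'$. Hence the quotient is exact, and it suffices to treat $C'$. If $\tau=\emptyset$, then $C'$ is the reduced chain complex of the ball $\Delta$ and is exact.

Otherwise, filter $C'$ by the number of blocks of $\sigma(\langle\tau'\rangle)$. The associated graded complex is $\bigoplus_\sigma M_\sigma\otimes R_\sigma$. Here $M_\sigma$ is spanned by the $\tau'\in\Delta$ with $\tau'\supseteq\tau$ and $\sigma(\langle\tau'\rangle)=\sigma$, and $R_\sigma$ is spanned by the sets $T\subseteq T'\subseteq\tau$ having at most one element in each block. If nonzero, $R_\sigma$ is a tensor product over the blocks, and each factor has homology only in degree $1$. So $R_\sigma$ has homology only in degree $|\sigma|$.

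Modulo the linear span of $\tau$, the cones over the simplices $\tau'\supseteq\tau$ subdivide the image of the edge cone. The faces of this image correspond to the faces $F\supseteq\tau$. By invariance under subdivision, $M_\sigma$ has the same homology as the cellular complex with one generator of degree $\rank F$ for each $F$ with $\sigma(F)=\sigma$. By polarity, the latter is the compactly supported cellular cochain complex of $Y_\sigma$. Thus
\[
H_i(M_\sigma)\cong H_c^{d-1-i}(Y_\sigma),
\]
which vanishes for $i<d-|\sigma|$. The assertion follows.
\end{proof}

We next study how $\sigma(E)$ changes when lines are deleted from a spanning face $E\supseteq\tau$. Let $U$ be the set of lines missing $\tau$. Call a pair $(D,B)$ of disjoint subsets of $U$ \emph{admissible} if for every $z\in U\setminus B$ there is a set $D_z\subseteq D$ with
\[
\sigma(E-D_z-z)\ne\sigma(E-D_z).
\]
One should think of $D$ as the lines already deleted and of $B$ as those still undecided.

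\begin{Lemma}\label{lem:dichotomy}
Suppose that every cut has at most one uncovered line. Let $(D,B)$ be admissible with $B\ne\emptyset$. Then some $z\in B$ satisfies one of the following:
\begin{enumerate}
\item $\sigma(E-D-z)\ne\sigma(E-D)$;
\item $\sigma(E-D'-z)=\sigma(E-D')$ whenever $D\subseteq D'\subseteq D\cup B$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose that no line of $B$ satisfies (1). If $\sigma(E-D-B)=\sigma(E-D)$, then every line of $B$ satisfies (2). Otherwise, some $p,q\in\tau$ lie in one piece of $E-D$ but in different pieces of $E-D-B$. Let $C$ be the piece of $q$ in $E-D-B$. Write $E=F(\lambda)$, and let $s$ be the common level of $p$ and $q$.

By Lemma~\ref{lem:boundary}(1), we have $\lambda\le s$ on the rows of $\partial C$ and $\lambda\ge s$ on its columns, and
\begin{equation}\label{eq:level}
\text{every line of $\partial C$ with $\lambda=s$ belongs to $D\cup B$.}
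\end{equation}
In particular, no line of $\partial C$ passes through $p$. By Lemma~\ref{lem:boundary}(2), the set $\partial C$ contains a cut $Z$ for $p,q$. All vertices of a piece of $E$ have the same level, so \eqref{eq:level} shows that $p$ and $q$ lie in different pieces of $E-D-(Z\cap B')$, where $B'$ is the set of lines of $B$ with $\lambda=s$. Since (1) fails, $|Z\cap B'|\ge2$. Hence some $r\in Z\cap B'$ crosses a spare $z$. By symmetry, assume that $r$ is a row.

We have $\lambda(z)\ge\lambda(r)=s$. As $E$ is spanning, $\lambda(z)$ equals the value of some row in $N(z)\subseteq\partial C$. Hence $\lambda(z)=s$. By \eqref{eq:level}, the row of any vertex of $E$ on $z$ belongs to $U$. Therefore $z\in U$.

Lemma~\ref{lem:dominate} with $W=L(C)$ gives a column $a\in L(C)$ with $N(z)\subseteq N(a)$. Here $\lambda(a)=s$ and $a\notin D\cup B$. For any $D'\subseteq D\cup B$, send each vertex $(i,z)$ of $E-D'$ to $(i,a)$, and fix the other vertices. This maps $E-D'$ to $E-D'-z$, fixes $\tau$, and preserves seeing. So $\sigma(E-D'-z)=\sigma(E-D')$ for all $D'\subseteq D\cup B$. Admissibility now forces $z\in B$, and $z$ satisfies (2).
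\end{proof}

Let $O=[0,\infty)^U$, and let $O_\sigma$ be the set of points of $O$ whose support $D'$ satisfies $\sigma(E-D')=\sigma$.

\begin{Lemma}\label{lem:orthant}
If every cut has at most one uncovered line, then $H^k_c(O_\sigma)=0$ for all $k>|\sigma|-\kappa(E)$.
\end{Lemma}

\begin{proof}
Let $O_\sigma(D,B)$ be the part of $O_\sigma$ where $D\subseteq D'\subseteq D\cup B$. We prove the same vanishing for $O_\sigma(D,B)$ whenever $(D,B)$ is admissible and
\begin{equation}\label{eq:blocks}
|\sigma(E-D)|\ge|\sigma(E)|+|D|.
\end{equation}
The lemma is the case $(D,B)=(\emptyset,U)$. We use induction on $|B|$.

Let $B=\emptyset$. Deleting a line of a component of $E$ that misses $\tau$ never changes the partition. By admissibility there is no such component, so $|\sigma(E)|\ge\kappa(E)$. If $O_\sigma(D,\emptyset)$ is nonempty, then $\sigma=\sigma(E-D)$, and it is an open cell of dimension $|D|\le|\sigma|-\kappa(E)$.

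Let $B\ne\emptyset$, and take $z$ as in Lemma~\ref{lem:dichotomy}. In case (2), the space $O_\sigma(D,B)$ is a product with $[0,\infty)$. In case (1), it is the disjoint union of the closed subset $O_\sigma(D,B\setminus\{z\})$ and the open subset $O_\sigma(D\cup\{z\},B\setminus\{z\})$. Both pairs are admissible and satisfy \eqref{eq:blocks}, so the induction hypothesis applies.
\end{proof}

\begin{Theorem}\label{thm:depth}
Let $\MQ$ be simple and $m=1$. If every cut has at most one uncovered line, then $\depth K[\MP]\ge d$.
\end{Theorem}

\begin{proof}
We verify the hypothesis of Lemma~\ref{lem:reduction}. For $f\in Y$, define $\lambda=\lambda_f$ on rows and then on columns by
\[
\lambda(r)=\min_{c\in N(r)}f(c),\qquad \lambda(c)=\max_{r\in N(c)}\lambda(r).
\]
Then $f(r)\le\lambda(r)\le\lambda(c)\le f(c)$ whenever a row $r$ crosses a column $c$. So $\lambda$ is a potential, it depends continuously on $f$, and $E=F(\lambda)$ is spanning. Moreover, $F(f)=E-D'$, where $D'$ is the support of $f-\lambda$. In particular $\tau\subseteq E$ and $D'\subseteq U$.

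The preimages of the skeleta of $Y$ under $f\mapsto\lambda_f$ form a filtration by closed sets. It therefore suffices to fix a spanning face $E\supseteq\tau$ and to show that
\[
X=\{f\in Y_\sigma:F(\lambda_f)=E\}
\]
satisfies $H_c^k(X)=0$ for $k\ge|\sigma|$.

Start from $\lambda\in Y_E$ and $D'\subseteq U$, and obtain $f$ by decreasing $\lambda$ on the rows of $D'$ and increasing it on the columns of $D'$. Then $\lambda_f=\lambda$ if and only if no row has all of its neighbours in $E$ contained in $D'$. Let $O'_\sigma$ be the closed subset of $O_\sigma$ defined by this condition. The map $f\mapsto(\lambda_f,|f-\lambda_f|)$ is thus a homeomorphism
\[
X\cong Y_E\times O'_\sigma\cong\RR^{\kappa(E)-1}\times O'_\sigma .
\]

Stratify $O_\sigma\setminus O'_\sigma$ by the set of columns in $D'$. On each stratum, a fixed row $r$ has all of its neighbours in $E$ deleted. This row belongs to $U$, and deleting it does not change $E-D'$. So each stratum is a product with $[0,\infty)$, and $H_c^*(O'_\sigma)\cong H_c^*(O_\sigma)$. Hence $H^k_c(X)\cong H_c^{k-\kappa(E)+1}(O_\sigma)$, which vanishes for $k\ge|\sigma|$ by Lemma~\ref{lem:orthant}.
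\end{proof}

\subsection{Main theorem}\label{sec:main}
We return to arbitrary thickness $m$.

\begin{Theorem}\label{thm:main}
Let $\MP$ be as in Setup~\ref{setup}, and consider the following conditions:
\begin{enumerate}
\item $K[\MP]$ is Cohen--Macaulay;
\item $K[\MP]$ satisfies $(S_2)$;
\item $\MP$ is a cuboid, or else $m=1$, every pinch has a bridge, and every cut has at most one uncovered line.
\end{enumerate}
Then $(3)\Rightarrow(1)\Rightarrow(2)$. If $\MQ$ is convex, then the three conditions are equivalent.
\end{Theorem}

\begin{proof}
$(3)\Rightarrow(1)$. The algebra of a cuboid is a Hibi ring, and so it is Cohen--Macaulay \cite{Hibi}. In the other case, Proposition~\ref{prop:dim} and Theorem~\ref{thm:depth} give $\depth K[\MP]\ge d=\dim K[\MP]$.

$(1)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(3)$ for convex $\MQ$. The ring is equidimensional. If $\MP$ is not a cuboid, then $m=1$ by Proposition~\ref{prop:m}, and every pinch has a bridge by Proposition~\ref{prop:dim}. By Lemma~\ref{lem:cut}, Proposition~\ref{prop:necessary} applies to every cut.
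\end{proof}

\section{Examples}

We first recover the classification of $L$-convex polycubes in \cite{QV}.

\begin{Example}
Let $\MQ$ be $L$-convex. Then $G$ is a Ferrers graph \cite{EHQR}, so parallel lines have nested neighbourhoods. Hence there is no pinch. There is no cut either: if $N(r)\subseteq N(r')$, then the vertex $(r',c)$ sees both $(r,c)$ and $(r',c')$. By Theorem~\ref{thm:main}, the ring $K[\MP]$ is Cohen--Macaulay exactly when $\MP$ is a cuboid or $m=1$.
\end{Example}

The next example shows that quadratic Gr\"obner bases cannot reach all convex bases.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.85]
\foreach \x/\z in {1/0,2/0,3/0,0/1,1/1,2/1,1/2}
  \draw[fill=gray!12] (\x,\z) rectangle ++(1,1);
\foreach \x in {0,...,4} \node at (\x,-.5) {$c_{\x}$};
\foreach \z in {0,...,3} \node at (-.7,\z) {$r_{\z}$};
\foreach \x/\z in {0/1,1/1,4/1,1/3} \fill (\x,\z) circle (2.5pt);
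\end{tikzpicture}
\caption{The polyomino of Example~\ref{ex:claw}, with the face $F$ marked.}
\label{fig:claw}
\end{figure}

\begin{Example}\label{ex:claw}
Let $\MQ$ be the convex polyomino of Figure~\ref{fig:claw}, and let $m=1$. The only pinch is $c_0,c_4$, and $c_3$ is a bridge. Every vertex sees the vertex of $c_1$ in its row, and the vertices of $c_1$ see each other. So every cut contains $c_1$, and likewise $c_2$. The same argument on the remaining vertices shows that it contains $c_3$. Thus $\{c_1,c_2,c_3\}$ is the only cut. The spare $r_3$ covers $c_1$ and $c_2$. Hence $K[\MP]$ is Cohen--Macaulay of dimension $9$.

Now take the potential with value $-1$ on $r_0,r_2$, value $1$ on $c_2,c_3$, and value $0$ elsewhere. Its face $F$ consists of the four marked vertices. The vertex $(r_1,c_1)$ sees the other three, and no two of those see each other. The potential defines a nonnegative grading of $K[\MP]$. The part of degree zero is an algebra retract, and it is defined by the binomial edge ideal of the claw $K_{1,3}$. This retract is not Koszul \cite{EHH}, so neither is $K[\MP]$ \cite{OHH}. In particular, $I_\MP$ has no quadratic Gr\"obner basis in any coordinates.
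\end{Example}

Finally, Theorem~\ref{thm:radical} fails without uniform thickness.

\begin{Example}\label{ex:nonradical}
Let $\MP$ be the union of the cuboids
\begin{align*}
B_0&=[0,3]\times[1,2]\times[0,3], & B_1&=[0,3]\times[0,2]\times[0,1],\\
B_2&=[0,1]\times[1,3]\times[0,3], & B_3&=[2,3]\times[0,2]\times[2,3].
\end{align*}
It consists of $16$ unit cubes and is homeomorphic to a ball. Put
\[
M=x_{010}x_{200}x_{033}x_{303},\qquad M'=x_{010}x_{300}x_{033}x_{203}.
\]
Exchanging coordinates in $B_1$, $B_2$ and $B_0$ in turn gives
\[
x_{010}M\equiv x_{000}x_{030}x_{010}\,x_{213}x_{303},\qquad
x_{010}M'\equiv x_{000}x_{030}x_{010}\,x_{313}x_{203}.
\]
These are congruent by an exchange in $B_3$. Since $x_{010}$ divides $M-M'$, we get $(M-M')^2\in I_\MP$.

On the other hand, no sequence of exchanges starting from $M$ involves the factor $x_{303}$. Indeed, the only maximal cuboid containing its vertex is $B_3$. So one of the other three factors would first have to acquire first coordinate $2$ and third coordinate $3$. This requires an exchange between vertices $(2,j,0)$ and $(0,j',3)$, where $j,j'\in\{0,1,3\}$ are distinct. A cuboid containing both would lie in $B_0$, which is impossible. As $x_{303}$ does not divide $M'$, we have $M-M'\notin I_\MP$. Thus $I_\MP$ is not radical.
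\end{Example}

\begin{thebibliography}{99}

\bibitem{AM} J. \`Alvarez Montaner, \emph{Local cohomology of binomial edge ideals and their generic initial ideals}, Collect. Math. 71 (2020), 331--348.

\bibitem{BMS} D. Bolognini, A. Macchia and F. Strazzanti, \emph{Cohen--Macaulay binomial edge ideals and accessible graphs}, J. Algebraic Combin. 55 (2022), 1139--1170.

\bibitem{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, Cambridge University Press, 1993.

\bibitem{CS} D. Cartwright and B. Sturmfels, \emph{The Hilbert scheme of the diagonal in a product of projective spaces}, Int. Math. Res. Not. (2010), 1741--1771.

\bibitem{BEI} \emph{A combinatorial characterization of Cohen--Macaulay binomial edge ideals}, preprint, arXiv:2612.39710, 2026.

\bibitem{CDG} A. Conca, E. De Negri and E. Gorla, \emph{Cartwright--Sturmfels ideals associated to graphs and linear spaces}, J. Comb. Algebra 2 (2018), 231--257.

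\bibitem{CV} A. Conca and M. Varbaro, \emph{Square-free Gr\"obner degenerations}, Invent. Math. 221 (2020), 713--730.

\bibitem{DS} M. Develin and B. Sturmfels, \emph{Tropical convexity}, Doc. Math. 9 (2004), 1--27.

\bibitem{EHH} V. Ene, J. Herzog and T. Hibi, \emph{Koszul binomial edge ideals}, in: Bridging algebra, geometry, and topology, Springer, 2014, 125--136.

\bibitem{EHQR} V. Ene, J. Herzog, A. A. Qureshi and F. Romeo, \emph{Regularity and the Gorenstein property of $L$-convex polyominoes}, Electron. J. Combin. 28 (2021), P1.50.

\bibitem{For} R. Forman, \emph{Morse theory and evasiveness}, Combinatorica 20 (2000), 489--504.

\bibitem{GG} M. C. Golumbic and C. F. Goss, \emph{Perfect elimination and chordal bipartite graphs}, J. Graph Theory 2 (1978), 155--163.

\bibitem{Har} R. Hartshorne, \emph{Complete intersections and connectedness}, Amer. J. Math. 84 (1962), 497--508.

\bibitem{HHHKR} J. Herzog, T. Hibi, F. Hreinsd\'ottir, T. Kahle and J. Rauh, \emph{Binomial edge ideals and conditional independence statements}, Adv. in Appl. Math. 45 (2010), 317--333.

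\bibitem{HM14} J. Herzog and S. Saeedi Madani, \emph{The coordinate ring of a simple polyomino}, Illinois J. Math. 58 (2014), 981--995.

\bibitem{Hibi} T. Hibi, \emph{Distributive lattices, affine semigroup rings and algebras with straightening laws}, Adv. Stud. Pure Math. 11 (1987), 93--109.

\bibitem{KSS} J. Kahn, M. Saks and D. Sturtevant, \emph{A topological approach to evasiveness}, Combinatorica 4 (1984), 297--306.

\bibitem{OHH} H. Ohsugi, J. Herzog and T. Hibi, \emph{Combinatorial pure subrings}, Osaka J. Math. 37 (2000), 745--757.

\bibitem{Qur12} A. A. Qureshi, \emph{Ideals generated by $2$-minors, collections of cells and stack polyominoes}, J. Algebra 357 (2012), 279--303.

\bibitem{QSS17} A. A. Qureshi, T. Shibuta and A. Shikama, \emph{Simple polyominoes are prime}, J. Commut. Algebra 9 (2017), 413--422.

\bibitem{QV} A. A. Qureshi and D. Veer, \emph{Polycubes and polycube ideals}, arXiv preprint, October 2026.

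\bibitem{Rauh} J. Rauh, \emph{Generalized binomial edge ideals}, Adv. in Appl. Math. 50 (2013), 409--414.

\bibitem{Stu} B. Sturmfels, \emph{Gr\"obner bases and convex polytopes}, American Mathematical Society, 1996.

\end{thebibliography}

\end{document}
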